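\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Vassiliev Invariants of w-Knots]{Vassiliev Invariants of w-Knots, Local Moves, and the Alexander Polynomial}
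\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan and Dancso identified the universal finite type invariant of long w-knots (welded knots) with the Alexander polynomial. In their theorem, and in its integral refinement by Meilhan and Yasuhara, ``finite type'' refers to the virtualization of crossings. Of all local moves, this is the one that yields the fewest invariants.

We prove that the Alexander polynomial remains universal, over any abelian group, for the finite type theory of every ``tame'' set of local moves. This covers crossing changes, $\Delta$-moves, the forbidden move, and all $C_k$- and $w_k$-moves. In each case we determine the invariants of every order exactly.

In particular we list all Vassiliev invariants, in Kauffman's sense, of long w-knots. Those of order $m$ are of type at most $\lfloor 3m/2\rfloor$ for virtualization, and this is sharp. Over $\Q$ they form a polynomial algebra with two generators in each positive even order, and over $\Z$ the Vassiliev filtration has $2$-torsion. Round w-knots have no non-constant Vassiliev invariants. We also classify long w-knots up to $C_k$-equivalence for every $k$.
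\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{A Hope}
Every local move on knot diagrams comes with a notion of a polynomial function on knots: an invariant has order at most $m$ if its $(m+1)$-fold differences vanish. One may hope that the resulting supply of invariants depends on the knots, and not on the move that was chosen to untie them.

For virtual knots this fails at the first test. Crossing changes give the Vassiliev invariants of Kauffman~\cite{Ka}, and virtualization gives the finite type invariants of Goussarov, Polyak and Viro~\cite{GPV}. The first class is strictly larger than the second~\cite{Ch,SW}. We will see that for w-knots the hope is fulfilled, and that the common answer is the Alexander polynomial.

\subsection{Stories}
The main theorem of Bar-Natan and Dancso~\cite[Section~3.6]{BD} computes the universal rational finite type invariant of a framed long w-knot $K$:
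\begin{equation}\label{eq:BD}
  Z(K)=\exp\bigl(\mathit{sl}(K)D_A\bigr)\cdot
  \exp\bigl(-w(\log A(K)(e^x))\bigr).
\end{equation}
Here $\mathit{sl}$ is the self-linking number, $A$ is the Alexander polynomial, $D_A$ is a single arrow, and $w$ sends $x^k$ to the $k$-wheel. This makes explicit the results of Habiro, Kanenobu and Shima on ribbon 2-knots~\cite{HKS,HS}. Meilhan and Yasuhara~\cite{MY} extended the universality of $A$ to invariants with values in any abelian group, by classifying long w-knots up to ``$w_k$-equivalence''. All these results concern virtualization.

For other moves, what is known is mostly about order zero. Crossing changes, $\Delta$-moves and several other moves untie all w-knots, by Satoh~\cite{Sa} and by Audoux, Bellingeri, Meilhan and Wagner~\cite{ABMW}. In positive order there are examples. Ito and Sakurai~\cite{IS} showed that virtual knot invariants of type $2m+1$ have order at most $m$ for the forbidden moves. The work of Satoh and Wada~\cite[Theorems~5.1 and~7.4]{SW} implies that the third Taylor coefficient of $A$ at $1$, which is of type $3$, has Vassiliev order only $2$. So the filtrations differ even for w-knots. We know of no earlier result that limits the Vassiliev invariants of w-knots in all orders.

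\subsection{The Outcome}
We call a set of moves tame if it can erase sufficiently long commutators of arrows (Definition~\ref{def:tame}). We prove the following.

\begin{itemize}
\item For every tame set of moves and every $m$, an explicit reduction of $A$ is the universal invariant of order $m$ of long w-knots, over $\Z$. For round w-knots all invariants of finite order are constant. This is our main result, Theorem~\ref{thm:main}. The universality statements above are the case of virtualization.
\item All tame unknotting operations define the same finite order invariants of long w-knots (Corollary~\ref{cor:same}).
\item The Vassiliev invariants of long w-knots, with values in any abelian group, can be listed together with their orders (Theorem~\ref{thm:Vassiliev}).
\item Two long w-knots are $C_k$-equivalent if and only if they share all Vassiliev invariants of order less than $k$, and this can be read from $A$ (Corollary~\ref{cor:GH}).
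\item For w-tangles with any number of components, every invariant of finite order for a tame set of moves is invariant under $w_N$-moves for some $N$. This property characterizes tameness (Theorem~\ref{thm:tangles}).
\end{itemize}

Tameness cannot simply be dropped, as two examples in Section~\ref{sec:wild} show. We do not know whether, for long w-knots, it can be replaced by the assumption that the moves untie every knot.

The one substantial result we use without proof is the classification of Meilhan and Yasuhara, quoted as Theorem~\ref{thm:MY}. We also borrow several ideas. Finite type invariants for general local moves were studied for classical knots in~\cite{TY}. The use of commutators to produce high order differences goes back to Goussarov~\cite{Go} and Stanford~\cite{St}, and our manipulation of words is a form of the arrow calculus of~\cite{MY}. The reduction to one generator per strand is Milnor's~\cite{Mi}. The cyclic sums of Section~\ref{sec:knots} generalize the intersection matrix formula for the Conway weight system~\cite{BG}.

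\subsection{Plans}
Section~\ref{sec:moves} compares the filtrations defined by different moves, on arbitrary w-tangles. Section~\ref{sec:knots} specializes to w-knots, and there we state and prove the main theorem and its consequences. Each of the two opens with a summary. Section~\ref{sec:odds} treats low orders, framings, and moves that are not tame. A short glossary follows.

\section{Local Moves on w-Tangles}\label{sec:moves}

\begin{quote}\small{\bf Section Summary.}
In Section~\ref{sec:cubes} we attach a filtration to any set of moves. In Section~\ref{sec:words} we spell words with arrows. In Section~\ref{sec:tame} we define tameness and verify it for the $C_k$-moves. In Section~\ref{sec:allorders} we show that tameness, which is a condition in order zero, controls all orders.
\end{quote}

\subsection{Moves and Cubes}\label{sec:cubes}
A \emph{skeleton} is a finite disjoint union of oriented intervals and circles. A \emph{diagram} is a Gauss diagram on a skeleton: each crossing is a signed arrow, with its tail on the upper strand and its head on the lower one. A \emph{w-tangle} is a diagram modulo the Reidemeister moves R1, R2, R3 and the move OC, which exchanges two adjacent tails. Unlike~\cite{BD} we impose R1; framings are restored in Section~\ref{sec:framing}.

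A \emph{string link} is a w-tangle whose skeleton is an ordered set of intervals. String links are multiplied by concatenation, and $\one$ denotes any string link without arrows. A \emph{long w-knot} has one interval as its skeleton, and a \emph{round w-knot} has one circle. We write $\sigma_{ij}^{\pm1}$ for a single arrow of sign $\pm$ from strand $i$ to strand $j$.

A \emph{site} in a diagram is an ordered list of disjoint intervals of the skeleton that contain no heads or tails. A string link with $r$ strands can be inserted at any site with $r$ intervals. The resulting w-tangle does not depend on the diagram chosen for the string link.

\begin{definition}
A \emph{move} is a pair $(T,T')$ of string links with the same number of strands. An \emph{$m$-cube} $C$ is a diagram $D$ with $m$ disjoint sites and a move $(T_i,T'_i)$ for each site. For $S\subset\{1,\dots,m\}$, let $D_S$ be obtained by inserting $T'_i$ for $i\in S$ and $T_i$ for $i\notin S$. We also write $C$ for the formal sum
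\[ \sum_S(-1)^{m-|S|}D_S. \]
Given a set of moves $M$ and a skeleton, let $\cF_m=\cF_m(M)$ be the $\Z$-span of the $m$-cubes whose moves belong to $M$. An invariant with values in an abelian group has \emph{order at most $m$} for $M$ if its linear extension vanishes on $\cF_{m+1}$.
\end{definition}

The groups $\cF_m$ decrease with $m$. Two w-tangles differ by an element of $\cF_1$ exactly when a sequence of moves from $M$, applied in either direction, connects them. We then call them \emph{$M$-equivalent}.

The definition gives a \emph{product rule}: inserting an element of $\cF_i$ at one site and an element of $\cF_j$ at a disjoint site produces an element of $\cF_{i+j}$. In particular,
\begin{equation}\label{eq:compare}
  \text{if $T'-T\in\cF_k(M)$ for all $(T,T')\in M'$, then $\cF_m(M')\subset\cF_{km}(M)$.}
\end{equation}

\begin{example}
\emph{Virtualization} consists of the two moves $(\one,\sigma_{12}^{\pm1})$. Its invariants of order at most $m$ are the invariants of~\cite{GPV,BD,MY}, and for these we say \emph{type} in place of order. The \emph{crossing change} $\CC$ is the move $(\sigma_{21}^{-1},\sigma_{12})$. Its invariants of finite order are the \emph{Vassiliev invariants}. Virtualization turns every string link into $\one$, so by~\eqref{eq:compare} an invariant of type at most $m$ has order at most $m$ for every $M$.
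\end{example}

\subsection{Words}\label{sec:words}
In a group we write $x^a=a^{-1}xa$, $[a,b]=a^{-1}b^{-1}ab$ and $[a_1,\dots,a_k]=[[a_1,\dots,a_{k-1}],a_k]$, with $[a_1]=a_1$. The lower central series is $G=\gamma_1G\supset\gamma_2G\supset\cdots$. Let $F_s$ be the free group on $x_1,\dots,x_s$. Recall that $\gamma_kF_s$ is normally generated by the commutators $[x_{i_1},\dots,x_{i_k}]$.

The heads of the arrows of a string link diagram $L$ cut its skeleton into \emph{arcs}. The Wirtinger group $G(L)$ is generated by the arcs, with one relation $x'=x^{z^\varepsilon}$ for each arrow. Here $\varepsilon$ is the sign of the arrow, $z$ is the arc that holds its tail, and $x$ and $x'$ are the arcs before and after its head.

Let $g$ be a word in the arcs of $L$. Define $L\langle g\rangle$ by adding to $L$ one more strand, the \emph{probe}, on which $g$ is spelled: for each letter $z^{\pm1}$ of $g$, in order, place on the probe the head of an arrow of sign $\pm$ whose tail is on $z$. By OC, the position of a tail within its arc does not matter.

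\begin{lemma}\label{lem:probe}
The string link $L\langle g\rangle$ depends only on the class of $g$ in $G(L)$.
\end{lemma}

\begin{proof}
Free cancellation is R2, once OC has brought the two tails together. Now take an arrow of $L$, with $x,x',z$ as above. Let $i$ and $j$ be small intervals around its tail and its head, and let $k$ be an interval of the probe. If the arrow is positive, the R3 relation
$\sigma_{ij}\sigma_{ik}\sigma_{jk}=\sigma_{jk}\sigma_{ik}\sigma_{ij}$
exchanges the subwords $zx'$ and $xz$. If it is negative, the equivalent relation
$\sigma_{ij}^{-1}\sigma_{jk}\sigma_{ik}=\sigma_{ik}\sigma_{jk}\sigma_{ij}^{-1}$
exchanges $x'z$ and $zx$. These are the defining relations of $G(L)$.
\end{proof}

For $u\in F_s$ put $B(u)=\one\langle u\rangle$, a string link with $s+1$ strands. Then $B(uv)=B(u)B(v)$. By the product rule $\cF_m$ is a two-sided ideal for concatenation, so
\[ Q_m(s)=\{u\in F_s:\ B(u)-\one\in\cF_m(M)\} \]
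is a normal subgroup of $F_s$.

\subsection{Tame Moves}\label{sec:tame}

\begin{definition}\label{def:tame}
A set of moves $M$ is \emph{tame} if for every $s$ there is a $k$ such that $B(u)$ is $M$-equivalent to $\one$ for all $u\in\gamma_kF_s$. In symbols, $\gamma_kF_s\subset Q_1(s)$.
\end{definition}

We use two families of examples.
\begin{itemize}
\item The set $w_k$ consists of the moves $(\one,B(u))$, with $u\in\gamma_kF_s$ and $s$ arbitrary. It is clearly tame. Surgery along a w-tree of degree $l$ in~\cite{MY} inserts an iterated commutator of weight $l$, so $w_k$-equivalence has the same meaning here as there. By~\eqref{eq:compare}, $w_1$ defines the same filtration as virtualization, and $w_2$ the same filtration as the forbidden move that exchanges two adjacent heads.
\item The set $C_k$ consists of the moves $(\one,b)$, where $b$ lies in $\gamma_k$ of a classical pure braid group $PB_r$, and the strands of $b$ are oriented arbitrarily. This is the pure braid form of Habiro's $C_k$-moves~\cite{Ha}; $C_2$ corresponds to the $\Delta$-move and $C_3$ to the clasp-pass move.
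\end{itemize}

If $b\in\gamma_kPB_r$, then $b-1$ lies in the $k$th power of the augmentation ideal, so it is a combination of products $(b_1-1)\cdots(b_k-1)$. Every pure braid can be undone by crossing changes. Hence
\begin{equation}\label{eq:CkCC}
  \cF_m(C_k)\subset\cF_{km}(\CC).
\end{equation}
For $k=1$ this is an equality, because inserting the pure braid $\sigma_{12}\sigma_{21}$ in front of $\sigma_{21}^{-1}$ changes that crossing.

\begin{proposition}\label{prop:finger}
Every $w_{k+1}$-move can be realized by $C_k$-moves. In particular $C_k$ is tame, and so is the crossing change.
\end{proposition}

\begin{proof}
Let $a\in\gamma_kF_s$. Draw strands $x_1,\dots,x_s$ vertically upward. To their right draw a strand $z$ that rises, turns down at a cap, and turns up again at a cup. Call the two legs under the cap the \emph{finger}.

Define a homomorphism $\phi\colon F_s\to PB_{s+2}$ as follows. In $\phi(x_i)$ the two legs travel side by side over $x_s,\dots,x_{i+1}$, go once around $x_i$, and return over the same strands. They go around in the sense for which the rising leg passes under $x_i$ at a positive crossing. Insert $\phi(a)$, letter by letter, into the picture. Call the result $L$, and let $y$ be the arc that contains the cap. The letters $x_i$ and $z$ now denote initial arcs.

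Going down from the cap, we see that the two legs carry equal elements of $G(L)$ all along the finger, since they pass under the same arcs together. They have opposite orientations, so a strand that passes under both keeps its element. Hence the finger only passes under arcs equal to $x_1,\dots,x_s$ in $G(L)$, and $y=z^a$.

By Lemma~\ref{lem:probe}, $L\langle y^{-1}z\rangle=L\langle[a,z]\rangle$. On the right side all tails of probe arrows can be placed below the braid. The finger can then be withdrawn by R2 moves, which leaves $B([a,z])$. On the left side, deleting $\phi(a)\in\gamma_kPB_{s+2}$ is a $C_k$-move, and it leaves $B(z^{-1}z)=\one$.

Thus $B([a,z])$ is $C_k$-equivalent to $\one$. Use this at a site whose interval for $z$ lies on strand $x_i$. It gives $[a,x_i]\in Q_1(s)$, and these elements normally generate $\gamma_{k+1}F_s$.
\end{proof}

Any set of moves that realizes a tame set is tame. For instance the pass move is tame, since the clasp-pass move is a special case of it. Note also that $k$ is allowed to grow with $s$ in Definition~\ref{def:tame}.

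\subsection{From Order Zero to All Orders}\label{sec:allorders}

\begin{theorem}\label{thm:tangles}
For a set of moves $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is tame.
\item For every skeleton there is an $N$ with $\cF_1(w_N)\subset\cF_1(M)$.
\item For every skeleton and every $m$ there is an $N$ with $\cF_1(w_N)\subset\cF_m(M)$.
\end{enumerate}
For crossing changes one may take $N=m+1$ in {\rm(3)}, whatever the skeleton.
\end{theorem}

The next lemma raises the order by one, by placing a tail of one move between the two halves of another.

\begin{lemma}\label{lem:graft}
If $\gamma_kF_{s+1}\subset Q_1(s+1)$, then $\gamma_{km+1}F_s\subset Q_m(s)$ for all $m\geq0$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Assume the claim for $m$. Let $a\in\gamma_{km+1}F_s$ and let $z_1,\dots,z_k\in\{x_1,\dots,x_s\}$. Since $Q_{m+1}(s)$ is normal, it suffices to show that it contains $[a,z_1,\dots,z_k]$.

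Start with $s$ strands without arrows. On strand $z_1$ place heads that spell $a$, followed by heads that spell $a^{-1}$, with all tails on the initial arcs $x_1,\dots,x_s$. Call this diagram $L$, and let $y$ be the arc between the two groups of heads. Put
\[ c=[y^{-1}z_1,z_2,\dots,z_k], \]
a word in $\gamma_k$ of the free group on the $s+1$ letters $x_1,\dots,x_s,y$.

The diagram $L\langle c\rangle$ is obtained from $\one$ by two insertions at disjoint sites. At the first we insert the disjoint union of $B(a)$ and $B(a^{-1})$, which equals $\one$ modulo $\cF_m$. At the second we insert $B(c)$, which equals $\one$ modulo $\cF_1$. By the product rule,
\[ L\langle c\rangle-L\langle1\rangle-B(c|_{y=z_1})+\one\ \in\ \cF_{m+1}. \]
Now $c|_{y=z_1}=1$. Also $L\langle1\rangle=\one$, because $a$ and $a^{-1}$ cancel by OC and R2 when no tail lies on $y$. Finally, in $G(L)$ we have $y=z_1^a$, and so $c=[a,z_1,\dots,z_k]$. Lemma~\ref{lem:probe} lets us spell $c$ in this way, with no tails on $y$. Cancelling $a$ against $a^{-1}$ then gives $L\langle c\rangle=B([a,z_1,\dots,z_k])$. Hence $B([a,z_1,\dots,z_k])-\one\in\cF_{m+1}$.
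\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangles}]
Clearly (3) implies (2), and (2) implies (1). Assume (1) and fix $m$. By Lemma~\ref{lem:graft}, for each $s$ there is an $N(s)$ with $\gamma_{N(s)}F_s\subset Q_m(s)$. For a skeleton with $n$ components, let $N=\max_{s\leq n+1}N(s)$.

Consider a $w_N$-move on a diagram with this skeleton. Remove the interval that receives the heads, and cut each remaining circle at a point. This gives a string link diagram $L$ with $s\leq n+1$ strands. The two sides of the move are obtained by gluing ends in $L\langle1\rangle$ and in $L\langle g\rangle$, where $g\in\gamma_NG(L)$. Gluing preserves $\cF_m$, so it suffices to show that $L\langle g\rangle-L\langle1\rangle\in\cF_m$.

Let $t$ be the number of arcs of $L$. We have a surjection $F_t\to G(L)$ given by all the arcs, and a map $F_s\to G(L)$ given by the initial arcs. The second map is onto the abelianization. It is therefore onto the nilpotent group $G(L)/\gamma_{N(t)}G(L)$, and it takes $\gamma_NF_s$ onto $\gamma_N$ of that group. So in $G(L)$ we can write
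\[ g=uu',\qquad u\in\gamma_NF_s,\quad u'\in\gamma_{N(t)}F_t. \]
By Lemma~\ref{lem:probe}, $L\langle g\rangle$ is obtained from $L\langle1\rangle$ by inserting $B(u)$ and $B(u')$. Both equal $\one$ modulo $\cF_m$, which proves (3).

For crossing changes, $\cF_1(w_{m+1})\subset\cF_1(C_m)\subset\cF_m(\CC)$ by Proposition~\ref{prop:finger} and~\eqref{eq:CkCC}.
\end{proof}

\section{w-Knots}\label{sec:knots}

\begin{quote}\small{\bf Section Summary.}
In Section~\ref{sec:Alexander} we recall the Alexander polynomial and state the main theorem, which is proven in Section~\ref{sec:proof}. In Section~\ref{sec:families} we work out the answer for the $w_k$- and $C_k$-moves. In Section~\ref{sec:Vassiliev} we list the Vassiliev invariants.
\end{quote}

\subsection{The Alexander Polynomial}\label{sec:Alexander}
Let $\Lambda=\Z[[h]]$ and $X=1+h$. Ideals of $\Lambda$ are closed in the $h$-adic topology, since $\Lambda$ is Noetherian and complete. We use the multiplicative groups
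\[ U=1+h^2\Lambda,\qquad U_n=U\cap(1+h^n\Lambda). \]
Let $\rho\colon1+h\Lambda\to U$ be the homomorphism that multiplies a series by the unique power of $X$ that removes its linear term. It is the identity on $U$.

Given a string link diagram $L$, attach an unknown colour $c_x$ to each arc $x$. With notation as in Section~\ref{sec:words}, each arrow gives an equation
\begin{equation}\label{eq:colour}
  c_{x'}-X^{-\varepsilon}c_x-(1-X^{-\varepsilon})c_z=0,
\end{equation}
which we index by the arc $x'$. The coefficients of the non-initial arcs form a square matrix that is unitriangular modulo $h$. Let $\omega(L)\in1+h\Lambda$ be its determinant.

Over $\Lambda$, the initial colours thus determine all the others. The \emph{Burau matrix} $\beta(L)$ takes the column of initial colours to the column of final colours. It is an invariant of the string link, it is $I$ modulo $h$, its rows sum to $1$, and $\beta(L_1L_2)=\beta(L_2)\beta(L_1)$.

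Let $\cK$ be the monoid of long w-knots. For $K\in\cK$, the Laurent polynomial $A(K)=\rho(\omega(K))\in U$ is the normalized Alexander polynomial of~\cite{HKS,MY}. If the jumps $c_{x'}-c_x$ are taken as unknowns, it becomes the determinant used in~\cite{BD}. It is multiplicative under concatenation.

\begin{theorem}[{Meilhan and Yasuhara~\cite[Sections~6.2 and~8]{MY}}]\label{thm:MY}
Let $N\geq2$. The map $A\colon\cK\to U/U_N$ is onto, and two long w-knots with the same image are $w_N$-equivalent. Every round w-knot is $w_N$-equivalent to the unknot.
\end{theorem}

Extend $A$ to a homomorphism from the additive group $\Z\cK$ to the multiplicative group $U$, by $A(\sum n_iK_i)=\prod A(K_i)^{n_i}$. So for a cube $C$, the series $A(C)$ is an alternating product. We write $[u]$ for the element of the group ring $\Z[U]$ given by $u\in U$.

\begin{definition}
Let $M$ be a set of moves. Let $H_m=H_m(M)$ be the $h$-adic closure of $A(\cF_m)$ in $U$. Let $J_m=J_m(M)$ be the ideal of $\Z[U]$ generated by the products
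\[ ([u_1]-1)\cdots([u_r]-1),\qquad u_i\in H_{m_i},\quad m_i\geq1,\quad m_1+\dots+m_r\geq m. \]
The \emph{Burau ideal} $\fa=\fa(M)\subset h\Lambda$ is generated by the entries of the matrices $\beta(T')-\beta(T)$, for $(T,T')\in M$.
\end{definition}

\begin{definition}\label{def:weight}
Let $C$ be an $n$-cube of long w-knots, and let $\cP$ be the set of all intervals of all its sites. Extend $E_i=\beta(T'_i)-\beta(T_i)$ by zeros to a $\cP\times\cP$ matrix. Let $O(p,q)$ be $1$ if $q$ comes strictly before $p$ along the knot, and $0$ otherwise. The \emph{weight} of $C$ is
\[ W(C)=\sum\tr\bigl(E_1O\,E_{i_2}O\cdots E_{i_n}O\bigr), \]
where the sum is over all orderings $(i_2,\dots,i_n)$ of $\{2,\dots,n\}$.
\end{definition}

The weight depends only on the moves and on the order of the intervals, and not on the rest of the diagram. So a finite set of moves has finitely many weights for each $n$.

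\begin{theorem}[Proof in Section~\ref{sec:proof}]\label{thm:main}
Let $M$ be a tame set of moves and let $m\geq1$.
\begin{enumerate}
\item The map $K\mapsto[A(K)]$ induces a ring isomorphism
\[ \Z\cK/\cF_m\ \cong\ \Z[U]/J_m, \]
and $H_m$ contains some $U_N$. In particular, two long w-knots $K$ and $K'$ share all invariants of order less than $m$ if and only if $A(K)/A(K')\in H_m$.
\item For $m\geq2$ we have $H_m=1+\mathfrak h_m$, where $\mathfrak h_m$ is the ideal generated by $h\fa^m$ and by the weights of the $m$-cubes with moves in $M$. Thus
\[ 1+h\fa^m\ \subset\ H_m\ \subset\ 1+\fa^m. \]
The group $H_1$ is the closed subgroup generated by $1+h\fa$ and by the series $A(C)$, where $C$ is a $1$-cube on the arrowless diagram, with its move in $M$.
\item Every invariant of round w-knots of finite order for $M$ is constant.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
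Part (3) follows at once from Theorems~\ref{thm:tangles} and~\ref{thm:MY}. The rest has three steps.

\smallskip
\noindent{\bf Reduction.} The same two theorems move the problem to the group ring of an abelian group. There, alternating sums can be traded for alternating products. This proves part~(1).

\noindent{\bf Expansion.} The alternating product $A(C)$ is a product of determinants, and its leading term is the weight of $C$. This bounds $H_m$ from above.

\noindent{\bf Realization.} Arranging moves in a cycle isolates single terms of the weight. This bounds $H_m$ from below and proves part~(2).

\subsubsection{Reduction}
By Theorem~\ref{thm:tangles}, choose $N\geq2$ with $\cF_1(w_N)\subset\cF_m$. By Theorem~\ref{thm:MY} the ring homomorphism $\Z\cK\to\Z[U/U_N]$ is onto. Its kernel is spanned by differences of $w_N$-equivalent knots, so it lies in $\cF_m$.

Next, any $u\in U_N$ is a limit of polynomials $A(K)\in U_N$, again by Theorem~\ref{thm:MY}. For such $K$ we have $K-\one\in\cF_m$. So $U_N\subset H_m$, and the kernel of $\Z[U]\to\Z[U/U_N]$ lies in $J_m$.

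Let bars denote images in $U/U_N$ or in its group ring. It remains to show that $\bar\cF_m=\bar J_m$. The $\bar\cF_j$ are ideals, and $\bar\cF_i\bar\cF_j\subset\bar\cF_{i+j}$ by the product rule.

Take a $j$-cube with moves in $M$, where $j\geq1$, and write $\Omega=\{1,\dots,j\}$. Let $a_S\in U/U_N$ be the class of $A(D_S)$, and put
\[ b_S=\prod_{S'\subset S}a_{S'}^{(-1)^{|S|-|S'|}},\qquad\text{so that}\qquad a_S=\prod_{S'\subset S}b_{S'}. \]
The element $b_S$ is the value of $A$ on a face of dimension $|S|$, so $b_S\in\bar H_{|S|}$. Write $[b_S]=1+([b_S]-1)$ for $S\neq\emptyset$ and expand. This gives
\begin{equation}\label{eq:covers}
  \sum_S(-1)^{j-|S|}[a_S]=[a_\emptyset]\sum_{\mathcal S}\prod_{S\in\mathcal S}([b_S]-1),
\end{equation}
where $\mathcal S$ runs over the families of non-empty subsets with union $\Omega$. The sizes of the members of such a family add up to at least $j$. Hence $\bar\cF_j\subset\bar J_j$.

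For the other inclusion it suffices to show that $[b]-1\in\bar\cF_j$ for all $b\in\bar H_j$. We use induction on $j$. The left side of~\eqref{eq:covers} lies in $\bar\cF_j$. By induction, so does each term on the right with $\Omega\notin\mathcal S$. The terms with $\Omega\in\mathcal S$ add up to $([b_\Omega]-1)\prod_{S\neq\Omega}[b_S]$. Therefore $[b_\Omega]-1\in\bar\cF_j$. The elements $b$ with $[b]-1\in\bar\cF_j$ form a group, and the elements $b_\Omega$ of all $j$-cubes generate $\bar H_j$. This completes the induction and establishes the isomorphism.

If $K-K'\in\cF_m$, then $A(K)/A(K')\in H_m$ by definition. Conversely, if this ratio is in $H_m$, then $[A(K)]-[A(K')]\in J_m$, and so $K-K'\in\cF_m$. This proves part~(1).

\subsubsection{Expansion}
In the next two lemmas the moves are arbitrary. With the notation of Definition~\ref{def:weight}, let $\fa_i\subset h\Lambda$ be the ideal generated by the entries of $E_i$, and let $\fb=\fa_1\cdots\fa_n$. Note that $W(C)\in\fb$ and $\fb^2\subset h\fb$.

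\begin{lemma}\label{lem:cube}
Let $C$ be an $n$-cube of long w-knots. If $n\geq2$, then
\[ A(C)\equiv1-W(C)\pmod{h\fb}. \]
If $n=1$, then $A(C)\equiv\rho\bigl(\omega(T_1')\,\omega(T_1)^{-1}(1-W(C))\bigr)\pmod{h\fb}$.
\end{lemma}

\begin{proof}
Removing the intervals of $\cP$ from $D$ leaves a string link diagram $D^\circ$. Give the first arc of the knot the colour $0$. The equations of $D^\circ$ then express the colours at the entrances of the intervals as a $\cP\times\cP$ matrix $\Phi$ times the colours at their exits. Modulo $h$, the entry $\Phi(p,q)$ is $1$ if $q$ is the immediate predecessor of $p$, and $0$ otherwise.

Let $\beta_S$ be the block sum of the Burau matrices of the string links inserted in $D_S$. Then $\beta_S=\beta_\emptyset+E_S$, where $E_S=\sum_{i\in S}E_i$.

To compute $\omega(D_S)$, cut the arcs at the ends of the intervals, and add equations saying that the colour does not change across the cuts. This preserves the determinant. Now eliminate the non-initial arcs of $D^\circ$ and of each inserted string link. Each elimination contributes the corresponding $\omega$ as a factor. What remains is a system for the entrance and exit colours, with matrix
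$\left(\begin{smallmatrix}I&-\Phi\\-\beta_S&I\end{smallmatrix}\right)$. So
\begin{equation}\label{eq:glue}
  \omega(D_S)=\omega(D^\circ)\prod_{i\notin S}\omega(T_i)\prod_{i\in S}\omega(T'_i)\cdot\det(I-\Phi\beta_S).
\end{equation}

Put $\Gamma=(I-\Phi\beta_\emptyset)^{-1}\Phi$. Modulo $h$ it equals $\Phi+\Phi^2+\cdots$, which is $O$. We have $\det(I-\Phi\beta_S)=\det(I-\Phi\beta_\emptyset)\det(I-\Gamma E_S)$. Hence for $n\geq2$ the alternating product of the $\omega(D_S)$ is
\[ \Pi=\prod_S\det(I-\Gamma E_S)^{(-1)^{n-|S|}}. \]
For $n=1$ it is $\omega(T'_1)\omega(T_1)^{-1}\Pi$.

Regard $\Pi$ as a power series in the entries of the $E_i$, with coefficients in $\Lambda$. If some $E_i$ is set to $0$, its factors cancel in pairs. So every monomial of $\Pi-1$ involves every $E_i$. The monomials of degree greater than $n$ therefore contribute an element of $h\fb$. The part of degree $n$ is the same as that of
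\[ \log\Pi=-\sum_S(-1)^{n-|S|}\sum_{l\geq1}\frac1l\tr\bigl((\Gamma E_S)^l\bigr). \]
This part is $-\frac1n\sum\tr(\Gamma E_{i_1}\cdots\Gamma E_{i_n})$, summed over all orderings of $\{1,\dots,n\}$. Replacing $\Gamma$ by $O$ and using the cyclicity of the trace, we get $\Pi\equiv1-W(C)$ modulo $h\fb$.

Finally apply $\rho$. It fixes $1+h\fb$, and it fixes $\Pi$ when $n\geq2$, since then $\fb\subset h^2\Lambda$.
\end{proof}

\subsubsection{Realization}

\begin{lemma}\label{lem:cycle}
Take $n$ moves, and for each $i$ two different strands $p_i,q_i$ of the $i$th move. If $n=1$, assume that $\fa_1\subset h^2\Lambda$. Then there is an integer combination $C$ of $n$-cubes with these moves such that
\[ A(C)\equiv1-\prod_{i=1}^nE_i(p_i,q_i)-(-1)^n\prod_{i=1}^nE_i(q_i,p_i)\pmod{h\fb}. \]
\end{lemma}

\begin{proof}
Read indices modulo $n$. The $n$ pairs $\{q_i,p_{i+1}\}$ are disjoint, so we can place the sites on the arrowless diagram with the two intervals of each pair next to each other. For $t\in\{0,1\}^n$, let $C_t$ be the cube in which $p_{i+1}$ precedes $q_i$ exactly when $t_i=1$, the rest of the order being fixed. Its matrix $O$ is $O_0+\sum t_iY_i$. Here $Y_i$ has the entry $1$ at $(q_i,p_{i+1})$, the entry $-1$ at $(p_{i+1},q_i)$, and zeros elsewhere.

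Let $C=\sum_t(-1)^{n-\sum t_i}C_t$. The weight $W(C_t)$ is a polynomial of degree at most $n$ in $t$. So its alternating sum is the coefficient $\kappa$ of $t_1\cdots t_n$. By Lemma~\ref{lem:cube}, $A(C)\equiv1-\kappa$ modulo $h\fb$. For $n=1$ this uses that the $\omega$ factors cancel, and that $\rho$ fixes $1-W(C_t)$ by the extra assumption.

Expanding the traces expresses $\kappa$ as a sum over closed walks in $\cP$. Such a walk alternates between entries of the $E_i$ and entries of the $Y_i$, and uses each of these matrices once. It thus visits each of the $2n$ intervals $p_i,q_i$ exactly once. There are two such walks, namely $p_1,q_1,p_2,q_2,\dots,p_n,q_n$ and its reverse. They give the two products in the statement.
\end{proof}

We need one Burau computation. Recall that a $j$-fold group commutator of matrices $I+hR_i+O(h^2)$ equals $I+h^j[R_1,\dots,R_j]+O(h^{j+1})$, where the bracket now denotes the iterated commutator $RR'-R'R$ of matrices.

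Let $u_j=[x_1,x_2,\dots,x_2]\in\gamma_jF_2$, with $j$ entries in all. Number the probe $0$, and let $\delta_p$ be the standard column vectors. By~\eqref{eq:colour}, $\beta(B(x_i))=I+h\theta_i+O(h^2)$, where $\theta_i=\delta_0(\delta_i-\delta_0)^{\mathsf T}$. Since $\theta_i\theta_l=-\theta_l$, we have $[\theta_1,\theta_2,\dots,\theta_2]=\theta_1-\theta_2$ for $j\geq2$. Therefore, for every $j\geq1$, the matrix $E=\beta(B(u_j))-I$ satisfies
\begin{equation}\label{eq:uj}
  E=O(h^j),\qquad E(0,1)=\pm h^j+O(h^{j+1}),\qquad E(1,0)=0.
\end{equation}
The last equality holds because strand $1$ carries no heads.

We can now prove part (2). Let $\eta_1,\dots,\eta_m$ be off-diagonal entries of matrices $\beta(T')-\beta(T)$ of moves in $M$. Apply Lemma~\ref{lem:cycle} to these $m$ moves together with the extra move $(\one,B(u_j))$, taking $p=0$ and $q=1$ for the latter. Each cube involved is a difference of two $m$-cubes with moves in $M$. By~\eqref{eq:uj} the second product in the lemma vanishes. So $H_m$ contains an element congruent to
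\[ 1\pm h^j\eta_1\cdots\eta_m\pmod{h^{j+1}\fa^m}. \]

The rows of $\beta(T')-\beta(T)$ sum to zero, so the off-diagonal entries generate $\fa$. Since $\Lambda/h\Lambda=\Z$, the elements just found generate the group
\[ (1+h^j\fa^m)/(1+h^{j+1}\fa^m)\ \cong\ h^j\fa^m/h^{j+1}\fa^m. \]
This holds for every $j\geq1$, and $H_m$ is closed. Hence $1+h\fa^m\subset H_m$.

By Lemma~\ref{lem:cube}, the class of $A(C)$ modulo $1+h\fa^m$ does not change when the arrows of the underlying diagram $D$ are erased. For $m=1$ this is the claim. For $m\geq2$ that class is $1-W(C)$, and the $\Z$-span of the weights together with $h\fa^m$ is exactly the closed ideal $\mathfrak h_m$. This proves part (2), and with it Theorem~\ref{thm:main}.\qed

\subsection{The $w_k$-Moves and the $C_k$-Moves}\label{sec:families}
Define subgroups of $U$ by
\[
  \Theta_n=\begin{cases}
    U & n=1,2,\\
    1+h^{n+1}\Lambda & n\geq3\text{ odd},\\
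    1+2h^n\Lambda+h^{n+1}\Lambda & n\geq4\text{ even}.
  \end{cases}
\]

\begin{proposition}\label{prop:families}
For all $k,m\geq1$ we have $H_m(w_k)=U_{km}$ and $H_m(C_k)=\Theta_{km}$.
\end{proposition}

\begin{proof}
{\bf The $w_k$-moves.} The Burau matrix of a product of $k$-fold commutators is $I+O(h^k)$. With~\eqref{eq:uj} this gives $\fa(w_k)=h^k\Lambda$. Also $\omega(B(u))=1$. So Theorem~\ref{thm:main} and Lemma~\ref{lem:cube} give $U_{km+1}\subset H_m\subset U_{km}$, which settles the case $km=1$. If $km\geq2$, apply Lemma~\ref{lem:cycle} to $m$ copies of $(\one,B(u_k))$. It shows that $H_m$ contains an element $1\pm h^{km}+O(h^{km+1})$.

{\bf The $C_k$-moves, upper bound.} By~\eqref{eq:CkCC} it suffices to show that $H_n(\CC)\subset\Theta_n$ for $n\geq3$. For a crossing change on the intervals $p_i,q_i$, Equation~\eqref{eq:colour} gives
\begin{equation}\label{eq:rankone}
  E_i=-h\,v_iv_i^{\mathsf T}+O(h^2),\qquad v_i=\delta_{p_i}-\delta_{q_i}.
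\end{equation}
Put $\lambda_{ij}=v_i^{\mathsf T}Ov_j$. Then
\begin{equation}\label{eq:cycles}
  W(C)=(-h)^n\sum_\pi\prod_{i=1}^n\lambda_{i,\pi(i)}+O(h^{n+1}),
\end{equation}
where $\pi$ runs over the $n$-cycles in the symmetric group. All off-diagonal entries of $O+O^{\mathsf T}$ are $1$, so $\lambda_{ij}=-\lambda_{ji}$ for $i\neq j$. For $n\geq3$ the cycles $\pi$ and $\pi^{-1}$ are distinct, and their terms differ by the factor $(-1)^n$. So the sum in~\eqref{eq:cycles} vanishes for odd $n$ and is even for even $n$. Lemma~\ref{lem:cube} now gives the bound.

{\bf The $C_k$-moves, lower bound.} Let $\tau_i=\sigma_{i,i+1}\sigma_{i+1,i}$ and let $b=[\tau_1,\dots,\tau_k]\in\gamma_kPB_{k+1}$. The move $(\one,\tau_i)$ also satisfies~\eqref{eq:rankone}, with $v_i=\delta_i-\delta_{i+1}$. Hence
\[ \beta(b)-I=\pm h^kR+O(h^{k+1}),\qquad R=[v_1v_1^{\mathsf T},\dots,v_kv_k^{\mathsf T}]. \]
As an iterated commutator of $k$ symmetric matrices, $R$ satisfies $R^{\mathsf T}=(-1)^{k-1}R$. Only the product in increasing order contributes to the entry $R(1,k+1)$, which is therefore $\pm1$.

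It follows that $h^k\in\fa(C_k)$, and so $U_{km+1}\subset H_m$. This settles the case of odd $km$. If $km$ is even, apply Lemma~\ref{lem:cycle} to $m$ copies of $(\one,b)$, with $p_i=1$ and $q_i=k+1$. We find in $H_m$ an element
\[ 1\pm\bigl(1+(-1)^{m+(k-1)m}\bigr)h^{km}+O(h^{km+1})=1\pm2h^{km}+O(h^{km+1}). \]

Only $km=2$ remains. The difference
\[ \tau_1\tau_2-\tau_2\tau_1=(\tau_1-1)(\tau_2-1)-(\tau_2-1)(\tau_1-1) \]
lies in both $\cF_1(C_2)$ and $\cF_2(C_1)$. Join its three strands in order into a long knot. We get the difference of two $2$-cubes, in which the knot visits the two sites in the orders $1122$ and $1212$. In the first $\lambda_{12}=0$, and in the second $\lambda_{12}=\pm1$. By~\eqref{eq:cycles}, the value of $A$ on the difference is $1\pm h^2+O(h^3)$.
\end{proof}

Since $H_1(C_k)=H_k(C_1)$, Theorem~\ref{thm:main} gives a w-analogue of the theorem of Goussarov and Habiro~\cite{Ha}.

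\begin{corollary}\label{cor:GH}
For long w-knots $K,K'$ and $k\geq1$, the following are equivalent.
\begin{enumerate}
\item $K$ and $K'$ are $C_k$-equivalent.
\item They share all Vassiliev invariants of order less than $k$, in all abelian groups.
\item $A(K)/A(K')\in\Theta_k$.\qed
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:same}
Let $M$ be tame, and suppose that all long w-knots are $M$-equivalent. Then an invariant of long w-knots has finite order for $M$ if and only if it is of finite type.
\end{corollary}

\begin{proof}
We have seen that $\cF_m(M)\subset\cF_m(w_1)$. For the converse, note that $H_1(M)=U$, and choose $N$ with $U_N\subset H_m(M)$. By Proposition~\ref{prop:families}, a generator of $J_{mN}(w_1)$ either has at least $m$ factors or has a factor $[u]-1$ with $u\in U_N$. In both cases it lies in $J_m(M)$. Theorem~\ref{thm:main} now gives $\cF_{mN}(w_1)\subset\cF_m(M)$.
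\end{proof}

\subsection{The Vassiliev Invariants}\label{sec:Vassiliev}
There are unique integers $e_k=e_k(K)$ such that
\[ A(K)=\prod_{k\geq2}(1+h^k)^{e_k}. \]
By Theorem~\ref{thm:MY}, any finitely many of them can be prescribed freely. For a finitely supported sequence $\bn=(n_2,n_3,\dots)$ of non-negative integers, put
\[ \binom e\bn=\prod_k\binom{e_k}{n_k},\qquad
   \ell(\bn)=2n_2+\sum_{k\geq3}(k-1)n_k,\qquad
   \nu(\bn)=n_4+n_6+n_8+\cdots. \]

\begin{theorem}\label{thm:Vassiliev}
An invariant $V$ of long w-knots, with values in an abelian group $\mathbb A$, is a Vassiliev invariant of order at most $m$ if and only if
\[ V=\sum_{\ell(\bn)\leq m}\binom e\bn V_\bn \]
for elements $V_\bn\in\mathbb A$ such that $2^{m+1-\ell(\bn)}V_\bn=0$ whenever $\ell(\bn)+\nu(\bn)>m$. The $V_\bn$ are unique. Every such $V$ is of type at most $\lfloor3m/2\rfloor$, and this bound is attained for each $m\geq2$.
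\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:families}, we must compute $\Z[U]/J_{m+1}$ for $H_j=\Theta_j$. Take $N\geq m+2$. We may work in $\Z[U/U_N]$, which is the ring of Laurent polynomials in $g_k=[1+h^k]$, for $2\leq k<N$.

Put $\ell_2=2$, and $\ell_k=k-1$ for $k\geq3$. The image of $\Theta_j$ is generated by the $g_k$ with $\ell_k\geq j$, together with $g_j^2$ if $j\geq4$ is even. Give $y_k=g_k-1$ the degree $\ell_k$. For even $k\geq4$, give $g_k^2-1=2y_k+y_k^2$ the degree $\ell_k+1$. Then $J_{m+1}$ is generated by the products of these elements of total degree greater than $m$. Since $y_k^2$ has degree $2\ell_k\geq\ell_k+1$, we may use $2y_k$ in place of $g_k^2-1$.

The $y_k$ are nilpotent in the quotient, so there is no need to invert the $g_k$. The quotient is thus $\Z[y_2,\dots,y_{N-1}]$ modulo the span of the elements
\[ 2^by^\bn,\qquad 0\leq b\leq\nu(\bn),\quad \ell(\bn)+b>m. \]
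This is a direct sum of cyclic groups generated by the monomials $y^\bn$ with $\ell(\bn)\leq m$. The summand of $y^\bn$ is infinite if $\ell(\bn)+\nu(\bn)\leq m$, and has order $2^{m+1-\ell(\bn)}$ otherwise. A knot maps to $\prod(1+y_k)^{e_k}=\sum\binom e\bn y^\bn$. This proves the description of $V$ and the uniqueness.

For virtualization we have $H_j=U_j$, and the same computation applies with $y_k$ of degree $k$ and no further generators. It shows that $V$ is of type at most $d$ if and only if $V_\bn=0$ whenever $\sum kn_k>d$. Now $k\leq\frac32\ell_k$ for every $k$, which gives the bound. It is attained by $\binom{e_3}{m/2}$ for even $m$, and by $\binom{e_3}{(m-3)/2}e_4$ modulo $2$ for odd $m\geq3$.
\end{proof}

\begin{remark}
The rational Vassiliev invariants therefore form the algebra $\Q[e_2,e_3,\dots]$, in which $e_{2j}$ and $e_{2j+1}$ both have order $2j$. So a rational invariant of classical knots extends to a Vassiliev invariant of long w-knots only if it is a polynomial in the Taylor coefficients of $A$ at $X=1$. For $j\geq2$, the order of $e_{2j}$ drops to $2j-1$ modulo $2$. Related parity phenomena for the Conway polynomial of classical knots appear in~\cite{Co,OY}.
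\end{remark}

\section{Odds and Ends}\label{sec:odds}

\subsection{Low Orders}
The proof of Theorem~\ref{thm:Vassiliev} gives the following groups $\cF_m/\cF_{m+1}$ for long w-knots. The ranks in the first row agree with those for unframed long w-knots in~\cite[Section~4.1]{BD}.
\[
\begin{array}{c|cccccccc}
  m&0&1&2&3&4&5&6&7\\ \hline
  \text{virtualization}&\Z&0&\Z&\Z&\Z^2&\Z^2&\Z^4&\Z^4\\
  \text{crossing change}&\Z&0&\Z^2&\Z/2&\Z^5&(\Z/2)^3&\Z^{10}\oplus\Z/2&(\Z/2)^8
\end{array}
\]

\subsection{Framings}\label{sec:framing}
The self-linking number identifies the monoid of framed long w-knots with $\Z\times\cK$; see~\cite[Section~3.1]{BD}. For $N\geq2$ a $w_N$-move preserves $\mathit{sl}$. So the statement of Theorem~\ref{thm:MY} on long w-knots holds in the framed case, with $\Z\times U$ in place of $U$ and $(\mathit{sl},A)$ in place of $A$.

No argument in Section~\ref{sec:moves} uses R1. Hence part (1) of Theorem~\ref{thm:main} holds for framed knots with the same replacements and the same proof, tameness now being understood for framed string links. For crossing changes the groups are $H_1=2\Z\times U$, and $H_m=0\times\Theta_m$ for $m\geq2$.

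By~\eqref{eq:BD}, the pair $(\mathit{sl},A)$ is equivalent to $Z$. So the expansion of Bar-Natan and Dancso determines every invariant of finite order, for every tame set of moves.

\subsection{Without Tameness}\label{sec:wild}
A Fox $3$-colouring is a solution of~\eqref{eq:colour} over $\mathbb F_3$ with $X=-1$. Let $d(K)$ be the dimension of the space of such colourings. The classical knots $3_1\#3_1$ and $8_{20}$ both have Alexander polynomial $A_0=(X-1+X^{-1})^2$, while $d$ equals $3$ on the first and $2$ on the second. The following examples use moves with a single strand.

\begin{example}
The pairs of end colours of the $3$-colourings of a long w-knot form either the diagonal of $\mathbb F_3^2$ or all of $\mathbb F_3^2$. Call the knot \emph{tight} in the first case and \emph{loose} in the second. Classical knots are tight. Let $M$ consist of all pairs $(T,T')$ of long w-knots of the same kind.

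In any diagram, such a move changes $d$ by $d(T')-d(T)$. So $d$ has order at most $1$. There are at most two $M$-classes of long w-knots, and $d$ is not a function of $A$ even on the class of the unknot.

Moreover, $M$ unties every round w-knot. Indeed, a round diagram with $n\geq1$ arrows has $n$ arcs and $n$ equations, and constant colourings are solutions. So one equation follows from the others. Cutting the circle just after the corresponding head gives a tight long w-knot, which one move removes. Thus part (3) of Theorem~\ref{thm:main} fails for general unknotting operations.
\end{example}

\begin{example}
Let $M$ consist of all pairs of long w-knots with equal Alexander polynomials. A long w-knot has $\beta=1$, so by~\eqref{eq:glue} inserting $T$ anywhere multiplies $A$ by $A(T)$. Hence the invariants of order zero are exactly the functions of $A$.

Let $V(K)=d(K)$ if $A(K)=A_0$, and let $V(K)=0$ otherwise. Consider a $3$-cube whose knots have polynomial $A_0$. Since $A_0(-1)=9$, one of its three moves $(T,T')$ has $A(T)(-1)$ prime to $3$. Then $T$ and $T'$ have only constant colourings, and this move does not change $V$. So $V$ has order at most $2$, and it is not a function of $A$. It is therefore not enough that $A$ be universal in order zero for knots alone.
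\end{example}

One case escapes both examples, and we have not been able to decide it.

\begin{problem}
Suppose that $M$ unties every long w-knot. Is every invariant of long w-knots of finite order for $M$ a function of $A$? By~\eqref{eq:compare}, it would suffice to treat the set of all one-strand moves.
\end{problem}

\section{Glossary of Notation}

\begin{center}\small
\begin{tabular}{lll}
$\beta$, $\omega$ & Burau matrix and determinant of a diagram & \ref{sec:Alexander}\\
$\Theta_n$ & the group $H_n$ for crossing changes & \ref{sec:families}\\
$A$, $\fa$ & Alexander polynomial, Burau ideal & \ref{sec:Alexander}\\
$B(u)$, $L\langle g\rangle$ & words spelled on a probe & \ref{sec:words}\\
$C_k$, $w_k$ & two families of tame moves & \ref{sec:tame}\\
$e_k$ & exponents of $A$ & \ref{sec:Vassiliev}\\
$\cF_m$ & span of the $m$-cubes & \ref{sec:cubes}\\
$H_m$, $J_m$ & filtrations of $U$ and of $\Z[U]$ & \ref{sec:Alexander}\\
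$Q_m(s)$ & words that are trivial modulo $\cF_m$ & \ref{sec:words}\\
$U$, $U_n$ & groups of power series in $h=X-1$ & \ref{sec:Alexander}\\
$W(C)$ & weight of a cube & \ref{sec:Alexander}
\end{tabular}
\end{center}

\begin{thebibliography}{ABMW}

\bibitem[ABMW]{ABMW} B.~Audoux, P.~Bellingeri, J.-B.~Meilhan and E.~Wagner, \emph{Extensions of some classical local moves on knot diagrams}, Michigan Math.\ J.\ \textbf{67} (2018), arXiv:1510.04237.

\bibitem[BD]{BD} D.~Bar-Natan and Z.~Dancso, \emph{Finite type invariants of w-knotted objects I: w-knots and the Alexander polynomial}, Algebr.\ Geom.\ Topol.\ \textbf{16} (2016), arXiv:1405.1956.

\bibitem[BG]{BG} D.~Bar-Natan and S.~Garoufalidis, \emph{On the Melvin--Morton--Rozansky conjecture}, Invent.\ Math.\ \textbf{125} (1996).

\bibitem[Ch]{Ch} M.~W.~Chrisman, \emph{On the Goussarov--Polyak--Viro finite-type invariants and the virtualization move}, arXiv:1001.2247.

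\bibitem[Co]{Co} J.~Conant, \emph{Chirality and the Conway polynomial}, Topology Proc.\ \textbf{30} (2006).

\bibitem[Go]{Go} M.~Goussarov, \emph{On $n$-equivalence of knots and invariants of finite degree}, Adv.\ Soviet Math.\ \textbf{18} (1994).

\bibitem[GPV]{GPV} M.~Goussarov, M.~Polyak and O.~Viro, \emph{Finite type invariants of classical and virtual knots}, Topology \textbf{39} (2000), arXiv:math/9810073.

\bibitem[Ha]{Ha} K.~Habiro, \emph{Claspers and finite type invariants of links}, Geom.\ Topol.\ \textbf{4} (2000).

\bibitem[HKS]{HKS} K.~Habiro, T.~Kanenobu and A.~Shima, \emph{Finite type invariants of ribbon 2-knots}, Contemp.\ Math.\ \textbf{233} (1999).

\bibitem[HS]{HS} K.~Habiro and A.~Shima, \emph{Finite type invariants of ribbon 2-knots, II}, Topology Appl.\ \textbf{111} (2001).

\bibitem[IS]{IS} N.~Ito and M.~Sakurai, \emph{Higher-order finite type invariants of classical and virtual knots and unknotting operations}, arXiv:2004.14785.

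\bibitem[Ka]{Ka} L.~H.~Kauffman, \emph{Virtual knot theory}, European J.\ Combin.\ \textbf{20} (1999).

\bibitem[MY]{MY} J.-B.~Meilhan and A.~Yasuhara, \emph{Arrow calculus for welded and classical links}, Algebr.\ Geom.\ Topol.\ \textbf{19} (2019), arXiv:1703.04658.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Isotopy of links}, in \emph{Algebraic Geometry and Topology}, Princeton University Press, 1957.

\bibitem[OY]{OY} Y.~Ohyama and H.~Yamada, \emph{A $C_n$-move for a knot and the coefficients of the Conway polynomial}, J.\ Knot Theory Ramifications \textbf{17} (2008).

\bibitem[Sa]{Sa} S.~Satoh, \emph{Crossing changes, Delta moves, and sharp moves on welded knots}, arXiv:1510.02554.

\bibitem[SW]{SW} S.~Satoh and K.~Wada, \emph{The $V_1$- and $V_2$-polynomials of a long virtual knot}, arXiv:2601.15634.

\bibitem[St]{St} T.~Stanford, \emph{Braid commutators and Vassiliev invariants}, Pacific J.\ Math.\ \textbf{174} (1996).

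\bibitem[TY]{TY} K.~Taniyama and A.~Yasuhara, \emph{Band description of knots and Vassiliev invariants}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{133} (2002).

\end{thebibliography}

\end{document}
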